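# A short proof of the Fresán–Sabbah–Yu theorem on Kloosterman moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fresán, Sabbah and Yu computed the Hodge numbers of the symmetric powers of the Kloosterman connection using irregular Hodge theory. They deduced the functional equation of the associated $L$-functions. We reprove both results for all symmetric powers. The Hodge numbers follow from a single linear equivalence on a toric variety, given by the divisor of $(\sum x_i)(\sum 1/x_i)$.

## 1. Introduction

### The theorems

Fix $k\ge1$. Put $\delta=1$ if $4\mid k$ and $\delta=0$ otherwise, and put $m=\lfloor (k-1)/2\rfloor-\delta$. The symmetric group $S_k$ acts on the pair
$$U=\mathbb G_m^{k+1},\qquad f(x,z)=\sum_{i=1}^k\Bigl(x_i+\frac z{x_i}\Bigr).$$
A superscript $-$ denotes the sign-isotypic part. In [FSY], $H^1(\mathbb G_m,\mathrm{Sym}^k\mathrm{Kl}_2)$ and its variants are defined as the exponential mixed Hodge structures
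$$H=H^{k+1}(U,f)^-,\qquad H_c=H_c^{k+1}(U,f)^-,\qquad H_{\rm mid}=\operatorname{im}(H_c\to H).$$
The main theorem of that paper is the following.

**Theorem A** ([FSY, Theorem 1.8]). *$H$ is an ordinary mixed Hodge structure. The following Hodge types occur in it once each, and no others occur:*

- *$(k+1,k+1)$;*
- *$(k/2+1,k/2+1)$, if $4\mid k$;*
- *$(p,q)$ with $p+q=k+1$ and $p\in\{2,4,\dots,k-1\}$, if $k$ is odd;*
- *$(p,q)$ with $p+q=k+1$ and $\min(p,q)\in\{2,4,\dots,2\lfloor (k-1)/4\rfloor\}$, if $k$ is even.*

*Moreover $H_{\rm mid}=W_{k+1}H$, which is pure of weight $k+1$.*

To state the arithmetic consequence, let
$$Z_p(t)=\det\bigl(1-t\,\mathrm{Frob}_p\mid H^1_c(\mathbb G_{m,\overline{\mathbb F}_p},\mathrm{Sym}^k\mathrm{Kl}_2)\bigr).$$
This is the generating series of the $k$-th symmetric power moments of Kloosterman sums in characteristic $p$. Let $\kappa_d$ be the primitive character of $\mathbb Q(\sqrt d)$. For odd $c>0$, put $c^*=(-1)^{(c-1)/2}c$, and let $c_{\rm s}$ be the product of the primes dividing $c$ to an odd power.

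For odd $k$, with $c$ running over the odd integers in $[1,k]$, set
$$P_p(t)=\frac{Z_p(t)}{1-t}\prod_{c:\ p\mid c}\bigl(1-\kappa_{-2c^*}(p)\,p^{m+1}t\bigr),\qquad N=\prod_c c_{\rm s}.$$
For even $k$, set
$$P_p(t)=\frac{Z_p(t)}{(1-t)(1-p^{k/2}t)^\delta}\quad(p\text{ odd}),\qquad N=2^{r_k}\prod_{p\text{ odd}}p^{\lfloor k/2p\rfloor},$$
with $P_2$ and $r_k$ still to be chosen. These are the Euler factors and conductors of [FSY], written in terms of $Z_p$ rather than its pure part. Put
$$\Lambda(s)=\Bigl(\frac N{\pi^m}\Bigr)^{s/2}\prod_{j=1}^m\Gamma\Bigl(\frac{s-j}2\Bigr)\prod_pP_p(p^{-s})^{-1}.$$

**Theorem B** ([FSY, Theorems 1.2 and 1.3]). *For odd $k$, $\Lambda$ extends meromorphically to $\mathbb C$ and $\Lambda(s)=\Lambda(k+2-s)$. For even $k$, there are an integer $r_k\ge0$ and a polynomial $P_2\in1+t\,\mathbb Q[t]$ such that $\Lambda$ extends meromorphically and $\Lambda(s)=\pm\Lambda(k+2-s)$.*

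### Previous work

Fu and Wan [FW] determined the degree and trivial factors of $Z_p$ for odd $p$. Yun [Y] treated $p=2$ and constructed the Galois representations. The functional equations were conjectured by Broadhurst and Roberts.

The proof of Theorem A in [FSY] has three parts. It analyses a Hodge module whose Fourier transform gives the pullback of $\mathrm{Sym}^k\mathrm{Kl}_2$ to a double cover. It constructs a basis of de Rham cohomology. It then locates that basis in the irregular Hodge filtration, using theorems of Adolphson–Sperber, Yu and Esnault–Sabbah–Yu.

The shortest earlier method I know is Qin's [Q], developed for higher rank. In the nondegenerate case (here, odd $k$) it replaces the first part by Hodge symmetry and keeps the other two. In degenerate cases it uses all three. More recently, Qin and Zhang [QZ] expressed irregular Hodge numbers in general as limiting Hodge numbers, and Lim, Tu and Yu [LTY] treated twisted moments by building on [FSY].

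### What is new

The statements are those of [FSY]. The proof is new and uses no result of that paper.

We reduce to the variety $Y=\{\sum x_i=\sum1/x_i=0\}\subset\mathbb G_m^k/\mathbb G_m$. Let $h(y)$ be the Hodge polynomial of the sign part of its middle cohomology. The divisor of $(\sum x_i)(\sum1/x_i)$ gives
$$y^{k-1}+h(y)=1+y^2h(y).\tag{1}$$
This holds exactly for odd $k$, and modulo $y^{k/2-1}$ for even $k$. Solving it gives the Hodge numbers. We need no irregular Hodge filtration, stationary phase, Newton filtration or cohomology basis. Hodge modules appear only in unwinding the definition of $H$.

The same variety gives Theorem B. As in [FSY], the inputs are vanishing cycles and the Patrikis–Taylor theorem. We do not need rigid cohomology, the $p$-adic Picard–Lefschetz formula, the local and determinant computations of Fu–Wan and Yun, or T. Saito's theorem on root numbers.

Several ingredients are old. The variety $Y$ was used for $k=5,6$ in [PTV, HSGS]. The function $(\sum x_i)(\sum1/x_i)$ defines Verrill's pencil [V]. Our $K$-theory classes are those of Hirzebruch's virtual $\chi_y$-genus [H]; see also [DK]. Integrating out a variable in which $f$ is linear, and completing half of the Hodge numbers by symmetry, are both used in [FSY].

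Sections 2–5 prove Theorem A, and Section 6 proves Theorem B.

## 2. Unwinding the definition

We recall the formalism of [KS, §4]. There is an exact projector $\Pi$ on mixed Hodge modules over $\mathbb A^1$. It kills constant modules, and the natural map $M\to\Pi M$ has constant kernel and cokernel. Exponential mixed Hodge structures are the objects in its image.

An ordinary mixed Hodge structure $M$ is identified with $\Pi(i_*M)=j_!M[1]$, where $i$ and $j$ are the inclusions of $0$ and $\mathbb G_m$. This embedding is exact and fully faithful. For $g:Z\to\mathbb A^1$ one sets
$$H^r_c(Z,g)=\Pi\mathcal H^rg_!\mathbb Q,\qquad H^r(Z,g)=\Pi\mathcal H^rg_*\mathbb Q.$$
The de Rham fibre functor is exact and faithful. For smooth $Z$ it sends these objects to the de Rham cohomology of $(\mathcal O_Z,d+dg)$, with and without supports. We use three formal consequences.

**(E1)** The groups $H^*_c(Z,g)$ have long exact sequences for open–closed decompositions. They equal $H_c^*(Z)$ if $g=0$. They vanish if $g$ is a projection $\mathbb A^1\times Z'\to\mathbb A^1$, since $g_!\mathbb Q$ is then constant.

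**(E2)** If $H_c$ is ordinary, so is $H$, and $H=H_c^\vee(-k-1)$. Indeed, Verdier duality exchanges $f_!$ and $f_*$, preserves constant modules, and commutes with $i_*$.

**(E3)** An extension $0\to M'\to M\to M''\to0$ of ordinary structures is ordinary if $\operatorname{Hom}(M'',M'(-1))=0$. Indeed, $M$ is the extension by zero of a shifted admissible variation on $\mathbb G_m$. The logarithm of its monodromy factors through a morphism $M''\to M'(-1)$, so it vanishes. The variation is then constant by the theorem of the fixed part [SZ, §4].

**Lemma 1.** *$H^r_c(U,f)^-=0$ for $r\neq k+1$, and $\dim\ker(H_c\to H)\le1+\delta$.*

*Proof.* The pair $(U,f)$ is the $k$-th fibre power, over the $z$-torus, of the family $(\mathbb G_m,x+z/x)$. The relative de Rham cohomology of this family is the same with or without supports and lies in degree one. It is the self-dual connection $\mathrm{Kl}_2$ of Bessel's equation $(z\partial_z)^2w=zw$. By the Künneth formula and its sign rule, the de Rham fibre of $H_c^{k+r}(U,f)^-\to H^{k+r}(U,f)^-$ is
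$$H^r_{\mathrm{dR},c}(\mathbb G_m,\mathrm{Sym}^k\mathrm{Kl}_2)\to H^r_{\rm dR}(\mathbb G_m,\mathrm{Sym}^k\mathrm{Kl}_2).$$
The source vanishes for $r\ne1,2$. For $r=2$ it is dual to the space of solutions over $\mathbb C[z^{\pm1}]$. For $r=1$ the kernel is a quotient of the sum of the solution spaces over $\mathbb C((z))$ and $\mathbb C((1/z))$. These are general facts about self-dual connections on $\mathbb G_m$ [K2, §2.9].

At $0$, Bessel's equation has the solutions $I=\sum z^r/r!^2$ and $I\log z+(\text{power series})$. So the solutions of $\mathrm{Sym}^k\mathrm{Kl}_2$ over $\mathbb C((z))$ are the multiples of $I^k$, which is not a Laurent polynomial.

At $\infty$, the formal solutions are $w_\pm=e^{\pm2\sqrt z}z^{-1/4}(1+\cdots)$. The only monomial of degree $k$ in them with no exponential factor is $(w_+w_-)^{k/2}=z^{-k/4}(1+\cdots)$. It can lie in $\mathbb C((1/z))$ only if $4\mid k$. ∎

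## 3. The variety

Put $n=k-3$ and $T=\mathbb G_m^k/\mathbb G_m$. Let
$$a=\sum x_i,\qquad b=\sum1/x_i,$$
and define subschemes of $T$ over $\mathbb Z$ by
$$A=\{a=0\},\qquad B=\{b=0\},\qquad Y=A\cap B.$$
Write $T_I,A_I,B_I$ for the same objects in the variables indexed by a set $I$.

### The compactification

Let $X$ be the permutohedral variety, the smooth projective toric compactification of $T$ whose fan consists of the Weyl chambers. Let $D=X\setminus T$. The variety $X$ is covered by the $S_k$-translates of the affine space with coordinates $t_i=x_{i+1}/x_i$. On this chart,
$$a/x_1=1+t_1+t_1t_2+\dots+t_1\cdots t_{k-1},$$
$$bx_k=1+t_{k-1}+t_{k-1}t_{k-2}+\dots+t_{k-1}\cdots t_1.$$
These polynomials define the closures $\bar A$ and $\bar B$. Since $x_k/x_1=t_1\cdots t_{k-1}$, the $S_k$-invariant rational function $ab$ satisfies
$$\operatorname{div}(ab)=\bar A+\bar B-D.\tag{2}$$

The torus orbits are the products $O=T_{I_1}\times\dots\times T_{I_r}$, indexed by ordered partitions of $\{1,\dots,k\}$. Setting some of the $t_i$ equal to zero shows that, as schemes,
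$$\bar A\cap O=A_{I_1}\times T_{I_2}\times\dots\times T_{I_r},\qquad \bar B\cap O=T_{I_1}\times\dots\times T_{I_{r-1}}\times B_{I_r}.\tag{3}$$
Hence $\bar A$ and $\bar B$ are smooth and transverse to all orbits. For $r\ge2$ the two equations involve different factors. So $\bar Y=\bar A\cap\bar B$ is smooth along $D$ and transverse to the orbits in $D$. All this holds in every characteristic.

### The singular points

Let $k\ge3$. The differentials of $a$ and $b$ are dependent exactly when all $x_i^2$ are equal. So the singular points of $\bar Y$ over a field are the points $[\epsilon]$, with $\epsilon\in\{\pm1\}^k$, for which $c=\sum\epsilon_i$ vanishes in the field. We normalize $\epsilon$ so that the integer $c$ is nonnegative. In characteristic $\ne2$, the value of $c$ classifies the $S_k$-orbit of $[\epsilon]$.

Putting $x_i=\epsilon_i(1+\xi_i)$ gives
$$a=c+\sum\epsilon_i\xi_i,\qquad a+b=2c+\sum\frac{\epsilon_i\xi_i^2}{1+\xi_i}.\tag{4}$$
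Setting any one $\xi_i$ equal to $0$ gives coordinates on $T$.

Suppose $c$ vanishes in a field of characteristic $\neq2$. Then $\mathbf 1=(1,\dots,1)$ is isotropic for $\sum\epsilon_i\xi_i^2$. The tangent space of $A$ at $[\epsilon]$ is $\mathbf 1^\perp/\mathbf 1$, and the equation of $Y$ in $A$ begins with the induced quadratic form $q_\epsilon$. This form is obtained by removing a hyperbolic plane, so it is nondegenerate, with
$$\operatorname{disc}q_\epsilon=-(-1)^{(k-c)/2}.\tag{5}$$
Thus $[\epsilon]$ is an ordinary double point.

For even $k$, work over $\mathbb Z[1/2]$ and let $\Sigma$ be the orbit with $c=0$. Let $\tilde Y$ be the strict transform of $\bar Y$ in the blow-up of $\bar A$ along $\Sigma$. Its exceptional divisor $Q$ is the disjoint union of the smooth split quadrics $q_\epsilon=0$, and $\tilde Y$ is smooth along $Q$. For odd $k$, put $\tilde Y=\bar Y$ and $\Sigma=Q=\emptyset$. In both cases $\tilde Y_{\mathbb Q}$ is smooth and projective of dimension $n$.

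### Sign parts

The next lemma holds for Betti cohomology and for the $\ell$-adic cohomology of geometric fibres.

**Lemma 2.**

1. *$H^*(T)^-=\mathbb Q(1-k)$ and $H_c^*(T)^-=\mathbb Q(0)$, both in degree $k-1$.*
2. *The cohomology of $A$ and of $B$, with or without supports, has no sign part.*
3. *$H_c^*(Y)^-=H^*(\bar Y)^-=H^*(Y)^-$.*
4. *For $k\ge3$, $H^*(\Sigma)^-=0$, and $H^*(Q)^-=\mathbb Q(2-k/2)^{\oplus\delta}$ in degree $n-1$.*

*Proof.* 1. The group $H^r(T)$ is the $r$-th exterior power of the standard $(k-1)$-dimensional representation, twisted by $\mathbb Q(-r)$. These exterior powers are irreducible, and only the top one is the sign. Duality gives the compactly supported statement.

2. We use induction on $k$, noting that $A=\emptyset$ for $k=1$. For $k\ge2$, the hyperplane $\{a=0\}\subset\mathbb P^{k-1}$ is the disjoint union of the $A_I$, where $I$ is the support of $x$. The group $S_k$ acts trivially on the cohomology of the hyperplane. By induction and Frobenius reciprocity, the strata with $|I|<k$ contribute no sign part. Hence $H_c^*(A)^-=0$. Duality and $A\cong B$ give the rest.

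3. By (3), each stratum of $\bar Y\cap D$ is a product with a factor $A_{I_1}$, and $S_{I_1}$ acts only on that factor. By part 2 and Künneth, $H^*(\bar Y\cap D)^-=0$. This gives the first equality. Since $\bar Y$ is smooth along $D$, its cohomology with supports in $\bar Y\cap D$ is dual to $H^*(\bar Y\cap D)$. This gives the second.

4. Let $k$ be even, and let $G$ be the stabilizer of $[\epsilon]\in\Sigma$. It contains a transposition. So neither the point nor the powers of the hyperplane class on its quadric contribute a sign part.

There remains the primitive line $\mathbb Q(2-k/2)$ in degree $k-4$, spanned by the difference of the two rulings. A similitude with multiplier $\mu$ of a quadratic space of dimension $2d$ acts on this line by $\det/\mu^d$. Here $d=k/2-1$.

For $\sigma\in G$, write $\sigma\epsilon=\mu(\sigma)\epsilon$. Then $\mu$ is a nontrivial quadratic character of $G$. On $\mathbf 1^\perp/\mathbf 1$, the element $\sigma$ has multiplier $\mu(\sigma)$ and determinant $\operatorname{sgn}(\sigma)\mu(\sigma)$. So $G$ acts on the primitive line by $\operatorname{sgn}\cdot\mu^{k/2}$. This is the sign character exactly when $4\mid k$. ∎

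## 4. From Kloosterman cohomology to the variety

**Proposition 3.** *Over $\mathbb C$, $H^r(\bar Y)^-=0$ for $r\ne n$. The structure $H_c$ is ordinary, and there is an exact sequence*
$$0\to\mathbb Q(0)\to H_c\to H^n(\bar Y)^-(-2)\to0.\tag{6}$$

*Proof.* Let $L_1$ and $L_2$ be the line bundles on $T$ whose fibres at $[x]$ are the lines in $\mathbb A^k$ spanned by $(x_i)$ and $(1/x_i)$. Let $L=L_1\oplus L_2$. The map $(x,z)\mapsto([x],(x_i),(z/x_i))$ identifies $U$ equivariantly with $L\setminus(L_1\cup L_2)$.

The function $f$ extends to $L$ as the sum of all $2k$ coordinates. It is linear on each fibre, and it vanishes on the whole fibre exactly over $Y$. Over $T\setminus Y$ it is locally a fibre coordinate, so that part contributes nothing, by (E1). The same reasoning applies to $L_1$ and $L_2$. Therefore
$$H_c^r(L,f)=H_c^{r-4}(Y)(-2),$$
$$H_c^r(L_1,f)=H_c^{r-2}(A)(-1),\qquad H_c^r(L_2,f)=H_c^{r-2}(B)(-1).$$
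The last two have no sign part, by Lemma 2. Since $L_1\cap L_2=T$, it follows that
$$H^r_c(L_1\cup L_2,f)^-=H^r_c(L_1\setminus T,f)^-=H_c^{r-1}(T)^-.$$
This is $\mathbb Q(0)$ for $r=k$ and zero otherwise. The restriction map $H_c^k(L,f)^-\to\mathbb Q(0)$ vanishes, because its source has weights $\ge4$.

The long exact sequence for $U\subset L$ now gives (6). It also gives $H^{r-4}(\bar Y)^-(-2)=H^r_c(U,f)^-$ for $r\ne k+1$, and this vanishes by Lemma 1. Finally, (E3) applies to (6), because its quotient has weights $\ge4$. ∎

For $k\ge3$, since $H^*(\Sigma)^-=0$, the blow-up gives an exact sequence
$$\cdots\to H^{r-1}(Q)^-\to H^r(\bar Y)^-\to H^r(\tilde Y)^-\to H^r(Q)^-\to\cdots.\tag{7}$$
It shows that $H^r(\tilde Y)^-=0$ for $r>n$. By Poincaré duality the same holds for $r<n$. Hence
$$0\to\mathbb Q(2-k/2)^{\oplus\delta}\to H^n(\bar Y)^-\to H^n(\tilde Y)^-\to0\tag{8}$$
is exact, and its last term is pure of weight $n$.

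## 5. The Hodge numbers

Work over $\mathbb C$, and put $h(y)=\sum_p\dim\operatorname{gr}_F^pH^n(\bar Y)^-\,y^p$.

**Proposition 4.** *Let $k\ge3$. Identity (1) holds exactly if $k$ is odd, and modulo $y^{k/2-1}$ if $k$ is even.*

*Proof.* For a variety $Z$ with an $S_k$-action, put
$$e(Z)=\sum_{r,p}(-1)^r\dim\operatorname{gr}_F^pH^r(Z)^-\,y^p,$$
and define $e_c(Z)$ in the same way with compact supports. For an equivariant coherent sheaf, let $\chi^-$ be the Euler characteristic of the sign part of its cohomology. For a vector bundle $\mathcal E$, put $\lambda(\mathcal E)=\sum_p(-y)^p[\wedge^p\mathcal E]$. This class is multiplicative in exact sequences.

Let $\bar Z$ be a smooth equivariant compactification of $Z$ with normal crossing boundary $\partial$. Deligne's description of the Hodge filtration [D1, §3.2] and its dual give
$$e(Z)=\chi^-\bigl(\lambda(\Omega^1_{\bar Z}(\log\partial))\bigr),\qquad e_c(Z)=\chi^-\bigl(\lambda(\Omega^1_{\bar Z}(\log\partial))\cdot[\mathcal O(-\partial)]\bigr).\tag{9}$$

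We compute with power series in $y$ over the equivariant $K$-theory of $X$. Put
$$\alpha=[\mathcal O(-\bar A)],\qquad\beta=[\mathcal O(-\bar B)],\qquad \omega=\lambda(\Omega^1_X(\log D)),$$
$$u=\frac{1-\alpha}{1-y\alpha},\qquad v=\frac{1-\beta}{1-y\beta}.$$
Directly from the definitions, $1-u=\alpha(1-yu)$ and $1-v=\beta(1-yv)$. By (2), $\alpha\beta=[\mathcal O(-D)]$, and this is equivariant because $ab$ is invariant. Multiplying, we obtain
$$\boxed{\ \omega\,(1-u)(1-v)=\omega\,[\mathcal O(-D)]\,(1-yu)(1-yv).\ }\tag{10}$$

We now interpret the terms. The conormal sequence
$$0\to\mathcal O(-\bar A)|_{\bar A}\to\Omega^1_X(\log D)|_{\bar A}\to\Omega^1_{\bar A}(\log D)\to0$$
and the equality $[\mathcal O_{\bar A}]=1-\alpha$ show that $\omega u$ is the direct image of $\lambda(\Omega^1_{\bar A}(\log D))$. In the same way $\omega v$ corresponds to $\bar B$.

*Odd $k$.* Here $\bar Y$ is smooth, and $\omega uv$ corresponds to $\bar Y$. Applying $\chi^-$ to (10) and using (9) gives
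$$e(T)-e(A)-e(B)+e(Y)=e_c(T)-y\,e_c(A)-y\,e_c(B)+y^2e_c(Y).\tag{11}$$
By Lemma 2 and Proposition 3, the terms for $A$ and $B$ vanish, and
$$e(T)=(-1)^ny^{k-1},\qquad e_c(T)=(-1)^n,\qquad e(Y)=e_c(Y)=(-1)^nh(y).$$
So (11) is (1).

*Even $k$.* The same argument applies once we show that, modulo $y^{k/2-1}$,
$$e(Y)\equiv\chi^-(\omega uv),\qquad e_c(Y)\equiv\chi^-\bigl(\omega uv\,[\mathcal O(-D)]\bigr).\tag{12}$$
Let $\pi:\tilde A\to\bar A$ be the blow-up of $\Sigma$, with exceptional divisor $E$, and let $\eta=[\mathcal O(E)]$. Since the points of $\Sigma$ are double points, $[\mathcal O(-\tilde Y)]=\beta\eta^2$. The standard charts of a point blow-up give
$$\Omega^1_{\tilde A}(\log(D+E))=\pi^*\Omega^1_{\bar A}(\log D)\otimes\mathcal O(E).$$
By the conormal sequence, the direct image in $\tilde A$ of $\lambda(\Omega^1_{\tilde Y}(\log(D+Q)))\cdot[\mathcal O(-Q)]$ is therefore
$$\theta=\eta^{-1}\,\frac{1-\beta\eta^2}{1-y\beta\eta^2}\,\sum_r(-y\eta)^r\,\pi^*[\Omega^r_{\bar A}(\log D)].$$
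The sheaf $\Omega^p_{\tilde Y}(\log(D+Q))(-Q)$ is the kernel of the surjection $\Omega^p_{\tilde Y}(\log D)\to\Omega_Q^p$. So (9) gives
$$\chi^-(\theta)=e(\tilde Y\setminus D)-e(Q)=e(Y)-e(\Sigma)=e(Y).$$
Likewise $\chi^-(\theta\,[\mathcal O(-D)])=e_c(Y)$.

The coefficient of $y^p$ in $\theta$ involves only powers $\eta^j$ with $p-1\le j\le2p+1$. For $p\le k/2-2$, these satisfy $-1\le j\le k-3=\dim\bar A-1$.

For $0\le j\le\dim\bar A-1$ we have $R\pi_*\mathcal O(jE)=\mathcal O_{\bar A}$. For $j=-1$ we get the ideal sheaf of $\Sigma$ instead. That case occurs only as the term $\eta^{-1}$ of the constant coefficient, and $\chi^-(\mathcal O_\Sigma)=0$.

By the projection formula, we may thus replace $\eta$ by $1$ in both Euler characteristics, modulo $y^{k/2-1}$. This turns $\theta$ into $\omega uv$ and proves (12). ∎

### Proof of Theorem A

For $k\le2$, sequence (6) gives $H_c=\mathbb Q(0)$.

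For odd $k\ge3$, identity (1) gives
$$h(y)=1+y^2+\dots+y^{k-3}.$$
This determines the Hodge numbers of the pure structure $H^n(\bar Y)^-$.

For even $k\ge4$, it gives $h\equiv1+y^2+y^4+\cdots$ modulo $y^{k/2-1}$. The coefficient of $y^{k/2-2}$ is $\delta$, and it is accounted for by the first term of (8). A type $(p,q)$ of $H^n(\tilde Y)^-$ has $p<q$ exactly when $p\le k/2-2$. So the types with $p<q$ that occur are those with $p$ even and $0\le p\le k/2-3$, once each. Since $n$ is odd, Hodge symmetry gives all the others.

By (6) and (8), $H_c$ has the type $(0,0)$, the type $(k/2,k/2)$ if $4\mid k$, and otherwise exactly the types of weight $k+1$ listed in Theorem A. By (E2), $H=H_c^\vee(-k-1)$ is ordinary and has the stated types.

Since $H$ has weights $\ge k+1$, the map $H_c\to H$ kills $W_kH_c$, which has dimension $1+\delta$. By Lemma 1 this is the whole kernel. So $H_{\rm mid}\cong\operatorname{gr}^W_{k+1}H_c$. It is contained in $W_{k+1}H$ and has the same dimension, so the two are equal. ∎

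## 6. The functional equation

The proof of Proposition 3 works over $\overline{\mathbb F}_p$, for every $p$, with coefficients in the Artin–Schreier sheaf of $f$. The vanishing in Lemma 1 holds there because $\mathrm{Kl}_2$ has geometric monodromy group $\mathrm{SL}_2$ [K1, Theorem 11.1]. So $H^r(\bar Y_{\overline{\mathbb F}_p})^-=0$ for $r\ne n$, and
$$Z_p(t)=(1-t)\det\bigl(1-t\,\mathrm{Frob}_p\mid H^n(\bar Y_{\overline{\mathbb F}_p})^-(-2)\bigr).\tag{13}$$
For $k\le2$ this gives Theorem B with $\Lambda=1$. Assume $k\ge3$ from now on, and put
$$V=H^n(\tilde Y_{\overline{\mathbb Q}},\mathbb Q_\ell)^-(-2).$$
By Section 5, $V$ has dimension $m$, and the corresponding Hodge structure has the types of $H_{\rm mid}$.

### Reduction modulo $p$

**Lemma 5.** *Let $p\ne\ell$, with $p$ odd if $k$ is even. There is an exact sequence of representations of $\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$*
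$$0\to V_0\to V\to\bigoplus_c\Phi_c\to0,$$
*where $c$ runs over the multiples of $p$ with $0<c\le k$ and $c\equiv k\pmod 2$. Here:*

- *$V_0$ is unramified, and $\det(1-t\,\mathrm{Frob}_p\mid V_0)=Z_p(t)\big/(1-t)(1-p^{k/2}t)^\delta$;*
- *for odd $k$, $\Phi_c=\kappa_{-2c^*}\otimes\mathbb Q_\ell(-m-1)$;*
- *for even $k$, $\Phi_c$ is an unramified character of weight $k+2$.*

*Proof.* The integers $c$ index the orbits of singular points $[\epsilon]$ of $\tilde Y_{\mathbb F_p}$. There are none if $p=2$.

At such a point, set $\xi_1=0$ in (4) and eliminate $\xi_2$ using $a=0$. The resulting equation over $\mathbb Z_p$ has constant term $\equiv2c\pmod{c^2}$ and linear terms divisible by $c$. By the henselian Morse lemma it takes the form $q+\gamma=0$, where $q$ is a quadratic form lifting $q_\epsilon$ and $\gamma\equiv2c\pmod{c^2}$.

The vanishing cycles at this point are the reduced cohomology of the affine quadric $q+\gamma=0$ [SGA7, XV, §2]. They form a line in degree $n$. For odd $n$, the line is unramified of weight $n+1$. For even $n$, it is $\kappa_d\otimes\mathbb Q_\ell(-n/2)$ with $d=(-1)^{n/2+1}\gamma\operatorname{disc}q$. By (5), $d=-2c^*$ modulo squares.

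The stabilizer of $[\epsilon]$ is generated by transpositions $\tau$, which act on $\mathbf 1^\perp/\mathbf 1$ as reflections. Choose local coordinates on $A$ such that $\tau$ negates one coordinate $w$ and fixes the others. A $\tau$-invariant equation of $Y$ contains $w^2$ with unit coefficient, so $Y/\tau$ is smooth over $\mathbb Z_p$ at the point. The vanishing line therefore has no $\tau$-invariants. Thus the stabilizer acts by the sign, and each orbit contributes one line to the sign part. Let $\Phi_c$ be this line twisted by $\mathbb Q_\ell(-2)$.

Put $V_0=H^n(\tilde Y_{\overline{\mathbb F}_p})^-(-2)$. Sequence (7) in characteristic $p$ gives $H^{n+1}(\tilde Y_{\overline{\mathbb F}_p})^-=0$. So the vanishing cycle sequence yields the asserted exact sequence. It also gives
$$H^{n-1}(\tilde Y_{\overline{\mathbb F}_p})^-=H^{n-1}(\tilde Y_{\overline{\mathbb Q}})^-=0.$$
Hence (8) holds in characteristic $p$, and (13) gives the determinant. ∎

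### Proof of Theorem B

We use the following result [PT, Theorem A and Corollary 2.2].

> Consider a weakly compatible system, with coefficient field $\mathbb Q$, of semisimple $\ell$-adic representations of $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. Suppose it is pure of weight $w$, has distinct Hodge–Tate weights, and carries perfect $(-1)^w$-symmetric pairings into $\mathbb Q_\ell(-w)$. Then it is strictly compatible, and all its Weil–Deligne representations are pure of weight $w$. Its completed $L$-function is meromorphic and satisfies $\hat L(s)=\varepsilon(s)\hat L(w+1-s)$.

Weak compatibility means two things. The representations are de Rham, with Hodge–Tate weights independent of $\ell$. At primes $p$ outside a fixed finite set, they are crystalline if $\ell=p$, and otherwise unramified with a rational Frobenius polynomial independent of $\ell$.

The semisimplifications $V^{\rm ss}$ satisfy the hypotheses with $w=k+1$. Indeed, $\tilde Y$ is smooth and projective over $\mathbb Z[1/k!]$. So Lemma 5, Deligne's purity theorem and the $p$-adic comparison theorems give weak compatibility and purity. Section 5 shows that the Hodge–Tate weights are distinct.

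Cup product gives the pairing on $V$. It passes to $V^{\rm ss}$: if $J$ is a maximal isotropic subrepresentation, then $J^\perp/J$ is semisimple and nondegenerate, while $J$ is dual to $V/J^\perp$.

It remains to identify the local factors and the sign.

**Finite primes.** Lemma 5 also holds for $V^{\rm ss}$, by taking graded pieces along a Jordan–Hölder filtration of $V$. The monodromy operator at $p$ kills $V_0$. By purity, its kernel has weights $\le k+1$.

For even $k$, inertia acts unipotently and the $\Phi_c$ have weight $k+2$. So the inertia invariants are exactly $V_0$. At odd $p$, the Euler polynomial is therefore $P_p$, and the conductor exponent is $\lfloor k/2p\rfloor$. Let $P_2$ and $r_k$ be the Euler polynomial and conductor exponent at $2$. Strict compatibility over $\mathbb Q$ shows that $P_2$ has rational coefficients.

For odd $k$, all the weights are $\le k+1$, so purity forces the monodromy operator to vanish. Inertia then acts through a finite group, and Euler factors, conductors and root numbers are multiplicative in the sequence of Lemma 5. The Euler polynomial is $P_p$. The conductor exponent is the number of $c$ with $v_p(c)$ odd, so the conductor is $N$.

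**The infinite prime.** Put $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$. We use the standard factors of [D2, §5.3]. For each even $j$ with $2\le j\le m$, the types $(j,k+1-j)$ and $(k+1-j,j)$ contribute $\Gamma_{\mathbb R}(s-j)\Gamma_{\mathbb R}(s-j+1)$. These are all the types unless $m$ is odd.

If $m$ is odd, then $k$ is odd and there is also a line of type $(m+1,m+1)$. The determinant of the orthogonal representation $V(m+1)$ is a character of order at most two, independent of $\ell$. By Lemma 5, it agrees with $\prod_{c\le k,\ c\text{ odd}}\kappa_{c^*}$ on every inertia group. So the two characters are equal, and complex conjugation has determinant $(-1)^{(m+1)/2}$.

The $(m-1)/2$ pairs of types each contribute $-1$ to this determinant. Hence complex conjugation acts on the middle line of $V(m+1)$ by $-1$, and that line contributes $\Gamma_{\mathbb R}(s-m)$.

In all cases the gamma factor is $\prod_{j=1}^m\Gamma_{\mathbb R}(s-j)$. Thus $\Lambda(s)$ is a constant multiple of $N^{s/2}\hat L(s)$. Since $\varepsilon(s)=w_0N^{(k+2)/2-s}$ for a constant $w_0$, we obtain
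$$\Lambda(s)=w_0\,\Lambda(k+2-s).$$
Applying this twice gives $w_0=\pm1$.

**The sign for odd $k$.** The constant $w_0$ is the product of the local root numbers $w_v$ of $V^{\rm ss}(m+1)$. Choose the standard additive character for which the sign character of $\mathbb R$ has root number $i$. A pair of types $(j,j'),(j',j)$ with $j<j'$ then contributes $i^{j'-j+1}$ [D2, §5.3]. Hence
$$w_\infty=i^{\,m+(m-1)+\dots+1}.$$

At finite primes only the $\Phi_c$ contribute, and we group them by $c$. Since $\kappa_{-2}$ is unramified at odd primes,
$$\prod_{p\mid c}w_p(\kappa_{-2c^*})=\Bigl(\frac{-2}c\Bigr)\prod_{p\mid c}w_p(\kappa_{c^*})=\Bigl(\frac{-2}c\Bigr)\,w_\infty(\kappa_{c^*})^{-1}.$$
The second equality is Gauss's theorem that a quadratic character has global root number $1$. For $c\equiv1,3,5,7\pmod8$, the right side is $1,-i,-1,i$ respectively. So it equals $i^{-(c-1)/2}$.

The product over $c=1,3,\dots,2m+1$ is $i^{-(1+\dots+m)}=w_\infty^{-1}$. Therefore $w_0=1$. ∎

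## References

- **[D1]** P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).
- **[D2]** P. Deligne, *Valeurs de fonctions L et périodes d'intégrales*, Proc. Sympos. Pure Math. 33, part 2 (1979).
- **[DK]** V. Danilov and A. Khovanskii, *Newton polyhedra and an algorithm for computing Hodge–Deligne numbers*, Math. USSR Izv. 29 (1987).
- **[FSY]** J. Fresán, C. Sabbah and J.-D. Yu, *Hodge theory of Kloosterman connections*, Duke Math. J. 171 (2022); arXiv:1810.06454.
- **[FW]** L. Fu and D. Wan, *L-functions for symmetric products of Kloosterman sums*, J. reine angew. Math. 589 (2005).
- **[H]** F. Hirzebruch, *Topological Methods in Algebraic Geometry*, Springer, 1966.
- **[HSGS]** K. Hulek, J. Spandaw, B. van Geemen and D. van Straten, *The modularity of the Barth–Nieto quintic and its relatives*, Adv. Geom. 1 (2001).
- **[K1]** N. Katz, *Gauss Sums, Kloosterman Sums, and Monodromy Groups*, Ann. of Math. Studies 116, 1988.
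- **[K2]** N. Katz, *Exponential Sums and Differential Equations*, Ann. of Math. Studies 124, 1990.
- **[KS]** M. Kontsevich and Y. Soibelman, *Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson–Thomas invariants*, Commun. Number Theory Phys. 5 (2011).
- **[LTY]** Z. L. Lim, F.-T. Tu and J.-D. Yu, *Galois representations and modularity for twisted moments of Kloosterman sums*, arXiv:2609.13576.
- **[PT]** S. Patrikis and R. Taylor, *Automorphy and irreducibility of some l-adic representations*, Compos. Math. 151 (2015); arXiv:1307.1640.
- **[PTV]** C. Peters, J. Top and M. van der Vlugt, *The Hasse zeta function of a K3 surface related to the number of words of weight 5 in the Melas codes*, J. reine angew. Math. 432 (1992).
- **[Q]** Y. Qin, *Hodge numbers of motives attached to Kloosterman and Airy moments*, arXiv:2302.05365.
- **[QZ]** Y. Qin and D. Zhang, *Classical and irregular Hodge numbers*, arXiv:2603.06040.
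- **[SGA7]** P. Deligne and N. Katz, *Groupes de monodromie en géométrie algébrique II*, Lecture Notes in Math. 340, 1973.
- **[SZ]** J. Steenbrink and S. Zucker, *Variation of mixed Hodge structure I*, Invent. Math. 80 (1985).
- **[V]** H. Verrill, *Root lattices and pencils of varieties*, J. Math. Kyoto Univ. 36 (1996).
- **[Y]** Z. Yun, *Galois representations attached to moments of Kloosterman sums and conjectures of Evans*, with an appendix by C. Vincent, Compos. Math. 151 (2015).
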